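\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\opt}{\mathrm{OPT}}
\title{A Threshold for Fast Convergence to Near-Optimal States\\ in Weighted Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study how quickly selfish play reaches states of low social cost in weighted congestion games. A player moves only if she improves her cost by a factor of more than $\rho$. An adversary chooses the order of play, and the only requirement is that everyone gets a turn in each round. Awerbuch et al.\ [EC'08] proved fast convergence for games with exact potentials, and Caragiannis and Fanelli [ICALP'19] asked for an extension to weighted polynomial games, which have none.

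We show that for polynomials of degree $d$ the answer changes at $\rho=d-O(\log d)$. If $\rho>d$, all but $O(\log\log\omega)$ rounds consist entirely of states within a factor $1+\varepsilon$ of the $\rho$-approximate Price of Anarchy, where $\omega$ is the total weight divided by the smallest weight. This cost guarantee is optimal, and so is the number of rounds, including its leading constant. If $\rho<d^{(d-1)/(d+1)}$, play among $n$ players can remain forever at cost $\Omega(n^{d/(d+1)})$ times the optimum.

The upper bound holds for any game with costs of polynomial growth and an approximate potential. In particular, it covers concave costs, and for unweighted games it reduces the known polynomial number of rounds to $O(\log\log n)$.
\end{abstract}

\section{Introduction}

In a weighted congestion game, each player selects a set of resources and pays for each of them according to the total weight that it carries. The \emph{Price of Anarchy (PoA)} of these games is well understood~\cite{AAE05,ADGMS11}. However, a PoA bound speaks only about equilibria. Weighted games need not have pure equilibria~\cite{GMV05}, and even in unweighted games, reaching an approximate one can take exponentially many moves~\cite{SV08}.

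This makes it natural to ask whether selfish play achieves the \emph{cost} promised by the PoA, whether or not it ever settles. Awerbuch, Azar, Epstein, Mirrokni and Skopalik~\cite{AAEMS08} showed that it does in unweighted games, provided that players ignore very small improvements. Their result needs almost no assumption on the order of play: it suffices that every player gets a chance to move every $T$ steps. The proof uses an exact potential function, so among weighted polynomial games it reaches only those with linear costs.

Games of higher degree have \emph{approximate} potentials. Caragiannis and Fanelli~\cite[Section~4]{CF19} posed as an open problem to use them to bound the convergence time to nearly optimal states, and so extend the results of~\cite{AAEMS08}. We give this extension, with a tight number of rounds. We also show that it fails if players react to improvements only slightly smaller than those that the potential can handle.

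\subsection{Related Work}

Chien and Sinclair~\cite{CS11} proved that approximate best responses quickly reach an approximate equilibrium in symmetric unweighted games with bounded jumps. Skopalik and V\"ocking~\cite{SV08} showed that this does not extend to general games. The work closest to ours is~\cite{AAEMS08}. For unweighted polynomial games and weighted linear games, it shows that a state with cost arbitrarily close to the PoA is reached after a number of rounds that is polynomial in the number of players and in the logarithm of the initial potential. It also shows that \emph{exact} best responses can be exponentially slow.

The previous results for weighted games of degree $d\geq2$ restrict the order of play. Goemans et al.~\cite{GMV05} bound the cost of best responses in a \emph{random} order. Fanelli and Moscardelli~\cite{FM11}, following~\cite{FFM12}, show that $\Theta(\log\log\omega)$ rounds are needed and suffice for a constant approximation, if each player makes only a \emph{constant number} of best responses per round. Fanelli et al.~\cite{FMS12} study how the guarantee for exact best responses deteriorates when this number grows. We place no bound on it.

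Approximate potentials for polynomial games were developed in~\cite{HKS14,CGGS19,CF19}, and they decrease under every improvement by a factor of more than $d$~\cite{CF19}. Giannakopoulos and Po\c{c}as~\cite{GP20} give a general construction, from which we take the potential for concave costs and a resource-by-resource criterion. Approximate potentials have also been used to compute approximate equilibria by purpose-built dynamics~\cite{GNS22,RWXY22}. The exact PoA of approximate equilibria is due to Giannakopoulos, Noarov and Schulz~\cite{GNS22}. Christodoulou et al.~\cite{CGGPW20} construct games without $\Omega(\sqrt d/\log d)$-approximate equilibria.

\subsection{Our Results and Techniques}

Our main tool (Theorem~\ref{th:main}) turns any $\alpha$-approximate potential into a convergence guarantee for every improvement factor $\rho>\alpha$. For fixed $d$, $\rho$ and $\varepsilon$, it shows that all but
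\[
\frac{\ln\ln(3\omega)}{\ln(1+1/d)}+O(1)
\]
rounds contain only states of cost at most $(1+\varepsilon)B_{d,\rho}$ times the optimum. Here $B_{d,\rho}$ is the PoA of $\rho$-approximate equilibria in weighted games of degree $d$. The bound does not depend on the initial state or on the lengths of the rounds. Table~\ref{table} lists the applications.

\begin{table}[t]
\centering\footnotesize
\begin{tabular}{llll}
\toprule
Games & Improvement factor & Previous work & Our results\\
\midrule
Weighted, degree $d\geq2$ & $\rho>d$ & open~\cite{CF19} & $\Theta(\log\log\omega)$ [Theorems~\ref{th:poly}, \ref{th:rounds}]\\
 & $\rho<d^{(d-1)/(d+1)}$ & open~\cite{CF19} & infinite [Theorem~\ref{th:never}]\\
Weighted, affine & $\rho>1$ & polynomial~\cite{AAEMS08} & $\Theta(\log\log\omega)$ [Theorems~\ref{th:poly}, \ref{th:rounds}]\\
Weighted, concave & $\rho>3/2$ & N/A & $\Theta(\log\log\omega)$ [Theorems~\ref{th:concave}, \ref{th:rounds}]\\
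Unweighted, degree $d$ & $\rho>1$ & polynomial~\cite{AAEMS08} & $O(\log\log n)$ [Theorem~\ref{th:unweighted}]\\
\bottomrule
\end{tabular}
\caption{Worst-case number of rounds needed to come within $1+\varepsilon$ of the $\rho$-approximate PoA, under an adversarial order of play. The parameters $d,\rho,\varepsilon$ are constants.}
\label{table}
\end{table}

We complement this with two lower bounds. First, the leading term above is tight, even for singleton games (Theorem~\ref{th:rounds}). Second, for $\rho<d^{(d-1)/(d+1)}$ there is periodic play, with rounds of length $O(n)$, that never comes within a factor $o(n^{d/(d+1)})$ of the optimum (Theorem~\ref{th:never}). So the theorem of~\cite{AAEMS08} with $\rho$ close to $1$ is false for weighted games of every degree $d\geq2$. Since $d^{(d-1)/(d+1)}\geq d-2\ln d$, our results locate the threshold up to an additive $2\ln d$. We do not determine what happens inside this window.

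The difficulty in the upper bound is that different players are content at different times, and the loads may change arbitrarily often in between. A heavy player can also multiply the cost of a light one by an unbounded factor, so costs cannot be tracked player by player. Instead, we consider the largest and the smallest load of each resource during a round. These two load vectors need not belong to any state. We show that their social costs differ by at most a constant times the drop of the potential, and then run the usual PoA argument \emph{between} them.

\section{Model and Notation}

A \emph{weighted congestion game} has a set $N$ of $n$ players and a finite set $E$ of resources. Player $i$ has a weight $w_i>0$ and a nonempty strategy set $S_i\subseteq2^E$. Resource $e$ has a cost function $c_e:\R_+\to\R_+$. We write $w_I=\sum_{i\in I}w_i$, $W=w_N$ and $\omega=W/\min_iw_i$. The game is \emph{unweighted} if all weights are $1$, in which case $\omega=n$.

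A \emph{state} $s=(s_1,\dots,s_n)$ assigns a strategy to each player. The set of users of $e$ is $N_e(s)$, and its \emph{load} is $x_e(s)=w_{N_e(s)}$. The cost of player $i$ is $C_i(s)=\sum_{e\in s_i}c_e(x_e(s))$. For any vector $x\in\R_+^E$ we put
\[
G_e(x_e)=x_ec_e(x_e),\qquad P(x)=\sum_{e\in E}G_e(x_e).
\]
The \emph{social cost} is $C(s)=\sum_iw_iC_i(s)=P(x(s))$. Its minimum is $\opt$, which we assume to be positive.

For $d\geq1$, a cost function $c$ has \emph{degree at most $d$} if it is nondecreasing and $c(x)/x^d$ is nonincreasing for $x>0$. This includes the cost functions of \emph{polynomial games of degree $d$}, which are polynomials of degree at most $d$ with nonnegative coefficients. Nondecreasing concave functions have degree at most $1$. The elementary properties that we need are in Lemma~\ref{lem:tech} in the Appendix.

\subsection{Dynamics}

Fix $\rho\geq1$. Player $i$ is \emph{$\rho$-stable} at $s$ if $C_i(s)\leq\rho\,C_i(s_i',s_{-i})$ for all $s_i'\in S_i$. If all players are $\rho$-stable, then $s$ is a \emph{$\rho$-approximate equilibrium}. A \emph{$\rho$-move} takes $s$ to $s'=(s_i',s_{-i})$, where $s_i'$ is a best response to $s_{-i}$ and $\rho\,C_i(s')<C_i(s)$.

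\begin{definition}[Walks and Rounds]
A \emph{$\rho$-walk} is a sequence of states $s^0,s^1,\dots$ in which each step is a $\rho$-move or leaves the state unchanged. A \emph{round} is a segment $s^t,\dots,s^{t'}$ in which every player is $\rho$-stable at least once. Two rounds are \emph{consecutive} if the second starts at the last state of the first.
\end{definition}

Suppose that a scheduler activates one player per step, and that this player makes a $\rho$-move if she has one. She is then $\rho$-stable at the end of the step. Hence, if everyone is activated at least once every $T$ steps, any $T$ successive steps form a round. This is the liveness condition of~\cite{AAEMS08}.

Let $z$ be the unique positive solution of $z^{d+1}=\rho(1+z)^d$, and define
\[
B_{d,\rho}=z^{d+1}.
\]
Note that $B_{d,\rho}\geq\rho$. By~\cite{GNS22}, $B_{d,\rho}$ is exactly the supremum of $C(s)/\opt$ over all $\rho$-approximate equilibria $s$ of weighted polynomial games of degree $d$. A $\rho$-walk never leaves such a state, so no smaller ratio can be guaranteed.

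\section{The Main Tool}

We begin with the kind of potential that our tool takes as input.

\begin{definition}[Approximate Potential]
Let $\alpha\geq1$ and $0<a\leq b$. A function $\Psi$ on states is an \emph{$(\alpha,a,b)$-potential} if $aC(s)\leq\Psi(s)\leq bC(s)$ for all $s$, and
\begin{equation}\label{eq:potential}
\Psi(s)-\Psi(s')\geq w_i\bigl[C_i(s)-\alpha\,C_i(s')\bigr]
\end{equation}
whenever $s$ and $s'$ differ only in the strategy of player $i$.
\end{definition}

Throughout this section, the costs have degree at most $d$, the function $\Psi$ is an $(\alpha,a,b)$-potential, and $\rho>\alpha$. By~\eqref{eq:potential}, $\Psi$ never increases along a $\rho$-walk. We scale the costs and $\Psi$ so that $\opt=1$, and we fix an optimal state $s^*$ with load vector $o$. We use the constants
\begin{equation}\label{eq:constants}
B=B_{d,\rho},\qquad L=\frac{(d+1)(\rho+1)}{\rho-\alpha},\qquad M=(d+1)L,\qquad K=d+1+bM.
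\end{equation}

The next three lemmas concern a single round, with first state $s$ and last state $s'$. Let $\Delta=\Psi(s)-\Psi(s')$. Let $p_e$ and $q_e$ be the largest and the smallest load of resource $e$ in the round. Every state of the round has social cost between $P(q)$ and $P(p)$.

\begin{lemma}[Envelope]\label{lem:envelope}
$P(p)-P(q)\leq L\Delta$.
\end{lemma}
\begin{proof}
Consider a move in which the cost of player $i$ falls from $u$ to $u'<u/\rho$, and let $\delta$ be the resulting drop of $\Psi$. By~\eqref{eq:potential} we have $\delta\geq w_iu(1-\alpha/\rho)$, and so
\[
w_i(u+u')\leq w_iu\left(1+\frac1\rho\right)\leq\frac{\rho+1}{\rho-\alpha}\,\delta.
\]
Suppose that $i$ enters or leaves resource $e$ in this move. By Lemma~\ref{lem:tech}(a), the value $G_e(x_e)$ changes by at most $(d+1)w_i$ times the cost of $e$ with $i$ present. Therefore the absolute changes of all the values $G_e(x_e)$ add up to at most $(d+1)w_i(u+u')\leq L\delta$.

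For each $e$, the difference $G_e(p_e)-G_e(q_e)$ is at most the total variation of $G_e(x_e)$ over the round. Summing over all resources and all moves proves the lemma.
\end{proof}

We next compare the round with the optimum. Define
\[
D=\sum_{i\in N}w_i\sum_{e\in s_i^*}c_e\bigl(\min\{p_e+w_i,\,W\}\bigr).
\]
The bound on $C(s')$ below uses the ordering argument that is standard for one-round walks (see, e.g.,~\cite{CMS12,FFM12}).

\begin{lemma}\label{lem:deviation}
$P(q)\leq\rho D$ and $C(s')\leq(d+1)\rho D$.
\end{lemma}
\begin{proof}
We choose a time $\tau_i$ for each player $i$. If she moves during the round, it is the time just after her last move in the round. Otherwise, it is any time in the round at which she is $\rho$-stable. In both cases she is $\rho$-stable at time $\tau_i$, and she plays $s_i'$ from then until the end of the round. Let
\[
\Gamma=\sum_iw_iC_i(s^{\tau_i}).
\]
If $i$ switched to $s_i^*$ at time $\tau_i$, each $e\in s_i^*$ would have load at most $\min\{p_e+w_i,W\}$. Hence $\Gamma\leq\rho D$.

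No load falls below $q$ during the round, so
\[
\Gamma\geq\sum_ex_e(s')\,c_e(q_e)\geq P(q).
\]
For the second claim, order the players by $\tau_i$, breaking ties arbitrarily. At time $\tau_i$, player $i$ and all her predecessors play their final strategies. For $e\in s_i'$, let $y_{i,e}$ be the total weight of those among them who use $e$ in $s'$. Since $c_e$ is nondecreasing,
\[
\Gamma\geq\sum_e\sum_{i\in N_e(s')}w_ic_e(y_{i,e})\geq\sum_e\int_0^{x_e(s')}c_e(t)\,dt\geq\frac{C(s')}{d+1},
\]
where the last step is Lemma~\ref{lem:tech}(b).
\end{proof}

Together, these lemmas give two measures of progress. The first is useful close to the target, and the second far from it.

\begin{lemma}[Progress]\label{lem:progress}
Every state of the round has social cost at most
\begin{equation}\label{eq:excess}
B+M\Delta.
\end{equation}
Furthermore,
\begin{equation}\label{eq:contract}
\frac{C(s')}{B}\leq K\cdot\max\left\{1,\frac{C(s)}{B}\right\}^{d/(d+1)}.
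\end{equation}
\end{lemma}
\begin{proof}
Let $H=P(p)$, and define the increasing function $h(y)=\rho\,(1+y^{1/(d+1)})^d$. Since $w_i\leq o_e$ whenever $e\in s_i^*$, Lemma~\ref{lem:tech}(c) gives
\[
\rho D\leq\rho\sum_eo_ec_e(p_e+o_e)\leq h(H).
\]
By the definition of $B$ we have $h(B)=B$. The ratio $h(y)/y^{d/(d+1)}$ is decreasing, so
\begin{equation}\label{eq:h}
h(y)\leq B\left(\frac yB\right)^{d/(d+1)}\leq\frac{B+dy}{d+1}\qquad\text{for all } y\geq B.
\end{equation}
The second inequality here is the weighted AM--GM inequality.

For~\eqref{eq:excess}, we may assume $H\geq B$. By Lemmas~\ref{lem:envelope} and~\ref{lem:deviation},
\[
H\leq P(q)+L\Delta\leq h(H)+L\Delta\leq\frac{B+dH}{d+1}+L\Delta.
\]
Rearranging gives $H\leq B+M\Delta$.

For~\eqref{eq:contract}, note that $P(q)\leq C(s)$ and $\Delta\leq\Psi(s)\leq bC(s)$. So Lemma~\ref{lem:envelope} gives $H\leq y$, where $y=(1+bL)\max\{B,C(s)\}\geq B$. By Lemma~\ref{lem:deviation} and~\eqref{eq:h},
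\[
C(s')\leq(d+1)h(y)\leq(d+1)(1+bL)\,B\max\left\{1,\frac{C(s)}B\right\}^{d/(d+1)}.
\]
Finally, $(d+1)(1+bL)=K$.
\end{proof}

We can now state our main tool. For $\varepsilon>0$, let
\begin{equation}\label{eq:T}
T_\varepsilon=\frac{\ln\ln(3\omega)}{\ln(1+1/d)}+2bM\left((d+1)\ln(3K)+\frac1\varepsilon\right)+3.
\end{equation}

\begin{theorem}\label{th:main}
Consider a weighted congestion game with costs of degree at most $d$ and an $(\alpha,a,b)$-potential. Let $\rho>\alpha$, and divide any $\rho$-walk, from any initial state, into consecutive rounds. Then:
\begin{enumerate}
\item At most $T_\varepsilon$ rounds contain a state of social cost more than $(1+\varepsilon)B_{d,\rho}\cdot\opt$.
\item After the first $\lfloor T_\varepsilon\rfloor+1$ rounds, every state has social cost at most $\frac ba(1+\varepsilon)B_{d,\rho}\cdot\opt$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $C_{(k)}$ be the social cost at the end of round $k$, and put $u_k=\ln\max\{1,C_{(k)}/B\}$. We split the walk into three phases.

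\emph{Phase 1.} If $e$ is used in $s^*$, then $o_e\leq W\leq\omega o_e$, and so $c_e(W)\leq\omega^dc_e(o_e)$. Hence $D\leq\omega^d$ in every round. Lemma~\ref{lem:deviation} gives $C_{(1)}\leq(d+1)\rho\,\omega^d$. As $B\geq\rho$, we get $u_1\leq\ln K+d\ln\omega$. By~\eqref{eq:contract}, $u_{k+1}\leq\ln K+\frac d{d+1}u_k$. Induction yields
\[
u_k\leq(d+1)\ln K+\left(\frac d{d+1}\right)^{k-1}d\ln\omega.
\]
Let $k_1=1+\lceil\ln\ln(3\omega)/\ln(1+1/d)\rceil$. Then $u_{k_1}\leq(d+1)\ln K+d\leq(d+1)\ln(3K)$. So after $k_1$ rounds we have $\Psi\leq bB(3K)^{d+1}$.

\emph{Phase 2.} Suppose that a round starts at a state $s$ with $\Psi(s)>2bB$. Then $C(s)\geq\Psi(s)/b>2B$, and~\eqref{eq:excess} gives
\[
\Delta\geq\frac{C(s)-B}{M}\geq\frac{C(s)}{2M}\geq\frac{\Psi(s)}{2bM}.
\]
Thus the round multiplies $\Psi$ by at most $\exp(-1/(2bM))$. Let $k_2=\lceil2bM(d+1)\ln(3K)\rceil$. Since $\Psi$ never increases, it follows that
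\begin{equation}\label{eq:low}
\Psi\leq2bB\qquad\text{after $k_1+k_2$ rounds.}
\end{equation}

\emph{Phase 3.} By~\eqref{eq:excess}, a round that contains a state of cost more than $(1+\varepsilon)B$ lowers $\Psi$ by more than $\varepsilon B/M$. Since $\Psi\geq0$, at most $2bM/\varepsilon$ of the remaining rounds can do so. The first claim follows, because $k_1+k_2+2bM/\varepsilon\leq T_\varepsilon$.

By the first claim, the first $\lfloor T_\varepsilon\rfloor+1$ rounds contain a state $s$ with $C(s)\leq(1+\varepsilon)B$. Every later state $\hat s$ satisfies $aC(\hat s)\leq\Psi(\hat s)\leq\Psi(s)\leq bC(s)$, which proves the second claim.
\end{proof}

\begin{remark}
We used the fact that moves are best responses only to know that a player is $\rho$-stable after she moves. So Theorem~\ref{th:main} also holds if players improve by a factor of more than $\rho$ and choose any strategy within a factor $\rho$ of their best response.
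\end{remark}

\section{Applications}

To apply Theorem~\ref{th:main} we only need a potential. The potentials in this section are all known, and we include short verifications for completeness. They use the following criterion, which is a normalized form of the argument in~\cite[Lemma~1]{GP20}.

\begin{lemma}\label{lem:local}
Suppose that for each resource $e$ there is a function $\phi_e:2^N\to\R$ such that, for all $I\subseteq N$ and $i\notin I$,
\[
c_e(w_I+w_i)\leq\frac{\phi_e(I\cup\{i\})-\phi_e(I)}{w_i}\leq\alpha\,c_e(w_I+w_i),
\]
and $aG_e(w_I)\leq\phi_e(I)\leq bG_e(w_I)$ for all $I\subseteq N$. Then $\Psi(s)=\sum_e\phi_e(N_e(s))$ is an $(\alpha,a,b)$-potential.
\end{lemma}
\begin{proof}
The bounds $aC\leq\Psi\leq bC$ follow by summation. If $s$ and $s'$ differ only in the strategy of $i$, then
\[
\Psi(s)-\Psi(s')\geq w_i\Bigl[\sum_{e\in s_i\setminus s_i'}c_e(x_e(s))-\alpha\sum_{e\in s_i'\setminus s_i}c_e(x_e(s'))\Bigr].
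\]
Adding the nonpositive terms $(1-\alpha)w_ic_e(x_e(s))$ for $e\in s_i\cap s_i'$ to the right-hand side gives~\eqref{eq:potential}.
\end{proof}

The conditions of Lemma~\ref{lem:local} are preserved under nonnegative combinations of cost functions. By Lemma~\ref{lem:tech}(a), the choice $\phi_e(I)=G_e(w_I)$ satisfies them with parameters $(d+1,1,1)$ for \emph{any} costs of degree at most $d$. So Theorem~\ref{th:main} always applies when $\rho>d+1$. For specific classes we can do better.

\subsection{Polynomial Costs}

\begin{theorem}\label{th:poly}
Consider a weighted polynomial game of degree $d\geq1$, and let $\rho>d$. In any $\rho$-walk, at most $T_\varepsilon$ consecutive-round segments contain a state of cost more than $(1+\varepsilon)B_{d,\rho}\cdot\opt$, where $T_\varepsilon$ is given by~\eqref{eq:constants} and~\eqref{eq:T} with $\alpha=d$ and $b=1$. After $\lfloor T_\varepsilon\rfloor+1$ rounds, the cost never exceeds $(1+\frac1d)(1+\varepsilon)B_{d,\rho}\cdot\opt$.
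\end{theorem}
\begin{proof}
We use the potential of~\cite{CF19,GP20}, and check Lemma~\ref{lem:local} with parameters $(d,\frac d{d+1},1)$ for each monomial. For $x^k$ with $k<d$, the function $\phi(I)=w_I^{k+1}$ has parameters $(k+1,1,1)$, which suffices. For $x^d$, take
\[
\phi(I)=d\int_0^{w_I}t^d\,dt+\frac1{d+1}\sum_{j\in I}w_j^{d+1}.
\]
This lies between $\frac d{d+1}w_I^{d+1}$ and $w_I^{d+1}$. Writing $x=w_I$ and $w=w_i$, the binomial theorem gives
\[
\frac{\phi(I\cup\{i\})-\phi(I)}{w}=w^d+\sum_{j=1}^d\frac{d}{d+1-j}\binom djx^jw^{d-j}.
\]
Each factor $d/(d+1-j)$ lies in $[1,d]$, so this quantity lies between $(x+w)^d$ and $d(x+w)^d$. Now apply Theorem~\ref{th:main}.
\end{proof}

The bound is polynomial in $d$ as well. For example, $\rho=d+1$ gives
\[
T_\varepsilon=O\bigl(d\log\log(3\omega)+d^4\log(2d)+d^3/\varepsilon\bigr).
\]

\subsection{Concave Costs}

\begin{theorem}\label{th:concave}
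Consider a weighted game with nondecreasing concave costs, and fix $\rho>3/2$ and $\varepsilon>0$. In any $\rho$-walk, at most $\log_2\ln(3\omega)+O(1)$ rounds contain a state of cost more than $(1+\varepsilon)B_{1,\rho}\cdot\opt$.
\end{theorem}
\begin{proof}
Following~\cite{GP20}, take $\phi(I)=\int_0^{w_I}c(t)\,dt+\frac12\sum_{j\in I}w_jc(w_j)$. The average of $c$ over $[x,x+w]$ lies between $\frac12(c(x)+c(x+w))$ and $c(x+w)$. Also, $c(w)\leq c(x+w)\leq c(x)+c(w)$. Hence
\[
c(x+w)\leq\frac1w\int_x^{x+w}c(t)\,dt+\frac12c(w)\leq\frac32c(x+w).
\]
The same bounds on the average give $\frac12w_Ic(w_I)\leq\phi(I)\leq\frac32w_Ic(w_I)$. So the game has a $(\frac32,\frac12,\frac32)$-potential, and Theorem~\ref{th:main} applies with $d=1$.
\end{proof}

Affine functions are concave, so the ratio $B_{1,\rho}$ cannot be improved here either.

\subsection{Unweighted Games}

Unweighted games have a smaller PoA than weighted ones. It is given by a smoothness inequality~\cite{ADGMS11,R15}, and we can reach any target of that form in a doubly logarithmic number of rounds.

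\begin{theorem}\label{th:unweighted}
Consider an unweighted game with costs of degree at most $d$. Suppose that $\lambda>0$ and $\mu\geq0$ satisfy
\[
y\,c_e(x+1)\leq\lambda\,y\,c_e(y)+\mu\,x\,c_e(x)
\]
for all $e$ and all integers $x,y\geq0$. Let $\rho>1$ with $\rho\mu<1$, and put $B'=\rho\lambda/(1-\rho\mu)$. In any $\rho$-walk, the number of rounds that contain a state of cost more than $(1+\varepsilon)B'\cdot\opt$ is at most
\[
\frac{\ln\ln(3n)}{\ln(1+1/d)}+O(1),
\]
where the constant depends only on $d,\rho,\lambda,\mu$ and $\varepsilon$.
\end{theorem}
\begin{proof}
Rosenthal's function~\cite{R73}, $\phi_e(I)=\sum_{j=1}^{|I|}c_e(j)$, gives a $(1,\frac1{d+1},1)$-potential by Lemma~\ref{lem:tech}(b). Normalize $\opt=1$. By~\eqref{eq:low}, $\Psi\leq2B$ after $k_1+k_2$ rounds.

In any round, the assumed inequality gives $D\leq\lambda+\mu P(p)$. By Lemmas~\ref{lem:envelope} and~\ref{lem:deviation}, $P(p)\leq\rho\lambda+\rho\mu P(p)+L\Delta$, that is,
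\[
(1-\rho\mu)\bigl(P(p)-B'\bigr)\leq L\Delta.
\]
So a round containing a state of cost more than $(1+\varepsilon)B'$ lowers $\Psi$ by more than $\varepsilon\rho\lambda/L$. At most $2BL/(\varepsilon\rho\lambda)$ rounds after the first $k_1+k_2$ can do so.
\end{proof}

For affine costs one can take $(\lambda,\mu)=(\frac53,\frac13)$~\cite{CK05}. With $\rho=1+\varepsilon$ and $\varepsilon\leq1$, the proof shows that all but $\log_2\ln(3n)+O(\varepsilon^{-2})$ rounds have cost at most $(\frac52+O(\varepsilon))\opt$ throughout.

\section{Lower Bounds}

\subsection{The Number of Rounds}

We first show that the leading term of $T_\varepsilon$ is tight, even if the target is an arbitrarily large constant. A lower bound of this order is known for exact best responses~\cite{FM11}. The instance below works for every $\rho$ and gives the exact constant. It is a variant of the usual chain instances for the PoA (see, e.g.,~\cite{GNS22}).

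\begin{theorem}\label{th:rounds}
Fix an integer $d\geq1$ and reals $\rho,R\geq1$. For every $k\geq1$ there is a weighted singleton game of degree $d$ with a $\rho$-walk of $k$ consecutive rounds in which every state costs more than $R\cdot\opt$. Each player is activated once per round and, as $k\to\infty$,
\[
k\geq(1-o(1))\frac{\ln\ln(3\omega)}{\ln(1+1/d)}.
\]
\end{theorem}
\begin{proof}
Let $r=1+1/d$ and $Y=2\rho R(k+1)$. For $\ell=0,\dots,k$ define $y_\ell$ by $y_\ell^{d+1}=Y^{r^{k-\ell}}$. Then $y_\ell^{d+1}=y_{\ell-1}^d$ for $\ell\geq1$, and $y_\ell^{d+1}\geq Y$ for all $\ell$. Put $w_0=1$ and $w_{\ell+1}=w_\ell/y_\ell$.

The players are $0,\dots,k$, with weights $w_0,\dots,w_k$. The resources are $e_0,\dots,e_{k+1}$, and $e_\ell$ has cost function $x^d/w_\ell^{d+1}$. Player $\ell$ chooses between her \emph{good} resource $e_\ell$ and her \emph{bad} resource $e_{\ell+1}$. Her weighted cost $w_\ell C_\ell$ is
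\begin{itemize}
\item $1$, if she is alone on her good resource;
\item $y_\ell^{d+1}$, if she is alone on her bad resource;
\item $(1+y_{\ell-1})^d>y_\ell^{d+1}$, if she shares her good resource with player $\ell-1$.
\end{itemize}
In particular, $\opt\leq k+1$.

Start with all players on their bad resources, and activate them in the order $k,k-1,\dots,0$ in each round. Number the rounds from $0$. We claim that at the start of round $j$, exactly the players $\ell<j$ are on their good resources. Indeed, in round $j$ each player $\ell>j$ finds her good resource occupied, and stays. Player $j$ finds hers empty and moves, improving by the factor $y_j^{d+1}>\rho$. The players $\ell<j$ are already best responding.

Thus player $k$ stays on her bad resource throughout rounds $0,\dots,k-1$, and the social cost is at least $Y>R\cdot\opt$. Finally, $\omega\leq(k+1)\prod_{\ell<k}y_\ell$ and
\[
\sum_{\ell<k}\ln y_\ell=\frac{\ln Y}{d+1}\sum_{j=1}^kr^j\leq r^k\ln Y.
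\]
Hence $\ln(3\omega)\leq3r^k\ln Y$, and so $\ln\ln(3\omega)\leq k\ln r+o(k)$.
\end{proof}

\subsection{The Improvement Factor}

We now show that Theorem~\ref{th:poly} fails for slightly smaller $\rho$. We build a group of constantly many players, the \emph{engine}, that can make $\rho$-moves forever. One of them then visits the other players in turn, and blocks each one's cheap strategy just when that player is activated. Mirrored pairs of resources, as in our engine, also appear in the nonexistence construction of~\cite{CGGPW20}. The effect of a single player who keeps disturbing the others was studied, for Byzantine players, in~\cite{BBM13}. In our game every player is selfish.

\begin{theorem}\label{th:never}
Fix an integer $d\geq2$ and $1\leq\rho<d^{(d-1)/(d+1)}$. For every sufficiently large $n$ there is a weighted polynomial game of degree $d$ with $n$ players, and a periodic $\rho$-walk in it, such that every player is activated at least once every $O(n)$ steps and every state has social cost $\Omega(n^{d/(d+1)})\cdot\opt$. The implied constants depend only on $d$ and $\rho$.
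\end{theorem}
\begin{proof}
\emph{Parameters.} Fix $\sigma$ with $\rho<\sigma<d^{(d-1)/(d+1)}$, and let $y=d^{2/(d+1)}$. For a positive integer $Q$, put
\[
\delta=\frac1Q,\qquad J=\lceil(y-1)Q\rceil,\qquad A=(1+J\delta)^d,\qquad Z=\delta\sum_{j=1}^J(1+j\delta)^d.
\]
As $Q\to\infty$, we have $A\to y^d$ and $Z\to\int_1^yt^d\,dt=d-1$. Hence $A/(1+Z)\to d^{(d-1)/(d+1)}$. Fix $Q$ so large that $\sigma(1+Z)<A$ and $2\sigma\delta^d\leq1$. Then
\[
\theta=\frac{\sigma Z}{A-\sigma}\in(0,1),\qquad\eta=\frac{A-\sigma}{2\sigma}>0.
\]
Fix an integer $h\geq1$ so large that
\begin{equation}\label{eq:depth}
2\sigma(1+\delta)^d\,QZ\,\theta^{h-1}\leq\eta.
\end{equation}

\emph{The engine.} The engine players are the nodes of a tree whose leaves are all at depth $h$. A node $v$ at depth $\ell$ has weight $w_v=\delta^\ell$. The root owns one \emph{socket}, and every other internal node owns $Q$ sockets. Each socket holds $J$ children of its owner, in \emph{positions} $1,\dots,J$. The \emph{type} of a node at depth $\ell\geq1$ is the sequence of the $\ell$ positions on its path from the root. There are $Q^{\ell-1}$ nodes of each such type, so their total weight is $\delta$.

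We define positive numbers $\beta_v$ and $\kappa_v$ from the top down. The root has $\beta=1$. If $v$ is in position $j$ of a socket of $u$, let
\begin{equation}\label{eq:kappa}
\kappa_v=\beta_u(1+j\delta)^d,\qquad\beta_v=\frac{\sigma\kappa_v}{Q(A-\sigma)}.
\end{equation}
These numbers depend only on the type. The sum of $\kappa$ over the types at depth $1$ is $QZ$. By~\eqref{eq:kappa}, this sum is multiplied by $\theta$ from each depth to the next. So
\begin{equation}\label{eq:types}
\sum_{\text{leaf types }\pi}\kappa_\pi=QZ\,\theta^{h-1}.
\end{equation}

The following resources each come in two copies, labelled $0$ and $1$:
\begin{itemize}
\item for each socket of a node $v$, a resource with cost function $\beta_v(x/w_v)^d$;
\item for each leaf type $\pi$, a \emph{return} resource with cost function $2\sigma\kappa_\pi x^d$.
\end{itemize}
Every engine player chooses a \emph{side} $t\in\{0,1\}$. She then uses copy $t$ of each socket that she owns and of the socket that holds her, if any. A leaf also uses copy $t$ of the return resource of her type. The root uses copy $1-t$ of \emph{every} return resource. The number $n_0$ of engine players depends only on $d$ and $\rho$.

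\emph{The bystanders.} There are $m=n-n_0$ further players, each of weight $\nu=m^{-1/(d+1)}$. Bystander $i$ chooses between a \emph{gate} $g_i$, with cost function $\eta x^d$, and a private resource $f_i$, with cost function $\eta(x/\nu)^d$. In addition to her side, the root must choose exactly one gate, which she also uses. All other players have two strategies.

\emph{A sweep.} Suppose that each bystander $i$ is on $f_i$ and that the whole engine is on side $0$. In a \emph{sweep}, the engine players switch to side $1$ in order of depth, and within a depth in order of position. The root also takes a gate of the scheduler's choice. We check that each switch divides the mover's cost by at least $\sigma>\rho$.

\begin{itemize}
\item Before the root switches, she shares her socket with all her children, so her cost is at least $A$. Afterwards, she pays $1$ for her socket and $\eta$ for her gate, and every return resource that she uses has load $1+\delta$. By~\eqref{eq:depth} and~\eqref{eq:types}, her new cost is at most $1+2\eta=A/\sigma$.

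\item Consider another internal node $v$, in position $j$. Her children have not yet moved, so her cost is at least $Q\beta_vA$. Afterwards, she is alone on her own sockets. On the socket that holds her, she joins its owner and the children in positions $1,\dots,j-1$, and pays $\kappa_v$. By~\eqref{eq:kappa}, her new cost is $Q\beta_v+\kappa_v=Q\beta_vA/\sigma$.

\item Consider a leaf of type $\pi$. The root has already moved, and now uses copy $0$ of the return resources. So the leaf's cost is at least $2\sigma\kappa_\pi$. Afterwards, she pays $\kappa_\pi$ for the socket that holds her, and her return resource has load at most $\delta$. Her new cost is at most $\kappa_\pi(1+2\sigma\delta^d)\leq2\kappa_\pi$.
\end{itemize}
Each switch is also a best response. This is clear for players with two strategies. For the root it holds because all gates cost her the same. So a sweep consists of $\rho$-moves, and by symmetry so does a sweep from side $1$ to side $0$.

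\emph{The walk.} For $i=1,\dots,m$, and then cyclically, perform a sweep in which the root takes gate $g_i$, and then activate bystander $i$. This bystander pays $\eta$ on $f_i$, and would pay $\eta(1+\nu)^d>\eta$ on $g_i$. So she stays. Starting with the root on gate $g_m$, this gives a periodic $\rho$-walk in which everyone is activated every $m(n_0+1)=O(n)$ steps. In each of its states, the bystanders alone contribute $m\nu\eta=\eta\,m^{d/(d+1)}$ to the social cost.

On the other hand, consider a state in which every bystander uses her gate. The sockets and return resources contribute a constant that does not depend on $n$. The gates contribute at most
\[
\eta(1+\nu)^{d+1}+m\eta\nu^{d+1}\leq\eta\,(2^{d+1}+1).
\]
Hence $\opt=O(1)$, and the theorem follows.
\end{proof}

Finally, $d^{(d-1)/(d+1)}=d\exp\bigl(-\frac{2\ln d}{d+1}\bigr)\geq d-2\ln d$. So Theorems~\ref{th:poly} and~\ref{th:never} place the threshold for fast convergence in the interval $[d-2\ln d,\,d]$.

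\appendix
\section{Technical Lemmas}

Part (c) below is the H\"older--Minkowski argument familiar from PoA bounds (see, e.g.,~\cite{AAE05}), stated for arbitrary load vectors.

\begin{lemma}\label{lem:tech}
Let $c$ and all the functions $c_e$ have degree at most $d$, and let $G(x)=xc(x)$.
\begin{enumerate}
\item[(a)] For $x\geq0$ and $w>0$,
\[
w\,c(x+w)\leq G(x+w)-G(x)\leq(d+1)\,w\,c(x+w).
\]
\item[(b)] For $x\geq0$, we have $\int_0^xc(t)\,dt\geq G(x)/(d+1)$.
\item[(c)] For all $o,p\in\R_+^E$,
\[
\sum_eo_ec_e(p_e+o_e)\leq P(o)^{1/(d+1)}\left(P(p)^{1/(d+1)}+P(o)^{1/(d+1)}\right)^d.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The lower bound holds because $c$ is nondecreasing. For the upper bound, the degree condition and Bernoulli's inequality give
\[
G(x)\geq\left(\frac{x}{x+w}\right)^{d+1}G(x+w)\geq\left(1-\frac{(d+1)w}{x+w}\right)G(x+w).
\]

(b) For $x>0$, integrate the inequality $c(t)\geq(t/x)^dc(x)$ over $[0,x]$. The case $x=0$ is trivial.

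(c) Let $g_e=G_e^{1/(d+1)}$. Then $g_e(0)=0$ and $g_e(x)/x$ is nonincreasing for $x>0$, so $g_e$ is subadditive. For $o_e>0$ and $z=p_e+o_e$, these two properties give
\[
o_ec_e(z)=\frac{o_e}{z}\,g_e(z)^{d+1}\leq g_e(o_e)\,g_e(z)^d\leq g_e(o_e)\bigl(g_e(p_e)+g_e(o_e)\bigr)^d.
\]
The resulting bound also holds when $o_e=0$. Sum over $e$, apply H\"older's inequality with exponents $d+1$ and $(d+1)/d$, and then apply Minkowski's inequality in $\ell_{d+1}$. The claim follows, since $\sum_eg_e(x_e)^{d+1}=P(x)$ for every load vector $x$.
\end{proof}

\end{document}
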